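\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bphi}{\overline{\varphi}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\chr}{char}

\title[Ascending G-biliaison in arbitrary characteristic]
{Ascending G-biliaison of symmetric determinantal schemes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} Gorla proved that, in characteristic different from $2$,
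symmetric determinantal schemes are obtained from linear varieties by
ascending G-biliaisons. We determine the exact range of this statement,
in every characteristic and for a larger family of schemes. Consider the
schemes of maximal codimension defined by the $t\times t$ minors of a
homogeneous $p\times q$ matrix of forms of positive degree, whose first
$p$ columns form a symmetric matrix. All of them are obtained from linear
varieties by ascending G-biliaisons, unless the characteristic is $2$,
$p=q>t$, and $t$ is even. In each of the excluded cases we give a
counterexample. The smallest one is a scheme of length four in $\PP^3$.
In codimension three, some counterexamples persist even if biliaisons of
height zero are allowed.

\begin{center}{\bf Introduction}\end{center}

Gaeta's Theorem on arithmetically Cohen-Macaulay schemes of codimension
two has been extended to several determinantal families in higher
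codimension. Kleppe, Migliore, Mir\'o-Roig, Nagel, and Peterson showed in
\cite{kl01} that standard determinantal schemes can be G-linked to a
complete intersection, that is, they are glicci. Hartshorne proved in
\cite{ha07} that they are in fact obtained from a linear variety by
ascending G-biliaisons. In Theorem~2.3 of \cite{go07}, Gorla reached the
same conclusion for the schemes of maximal codimension defined by minors
of a symmetric matrix with polynomial entries, over an algebraically
closed field of characteristic different from $2$. She later treated
matrices without symmetry in \cite{go08}, and ladders of a symmetric
matrix in \cite{go10}. The result of \cite{go10} holds in any
characteristic, but it requires the entries to be indeterminates.

The existence of an ascending chain is a finer question than the glicci
property. Hartshorne, Sabadini, and Schlesinger showed in \cite{hss} that
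a general set of at least $56$ points in $\PP^3$ has no strictly
descending G-biliaison. On the other hand, all zero-dimensional schemes
are glicci by a recent preprint of Somasundaram \cite{so26}.

The paper \cite{go07} closes with an example, attributed there to Bruns,
for which the construction of the biliaisons fails in characteristic $2$.
That scheme is nevertheless obtained from a point by a different
G-biliaison. So the example does not decide whether the hypothesis on the
characteristic is needed for the theorem, or only for its proof. We settle
this question. We work with {\bf partially symmetric} matrices: these are
the matrices of size $p\times q$, $p\leq q$, whose first $p$ columns form
a symmetric matrix. The symmetric and almost-symmetric matrices of
\cite{go07} are the cases $q=p$ and $q=p+1$. Our main result,
Theorem~\ref{main}, is the following.

\smallskip
{\em Fix $1\leq t\leq p\leq q$. Consider the schemes of maximal
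codimension defined by the $t\times t$ minors of a homogeneous partially
symmetric $p\times q$ matrix of forms of positive degree. All of them are
obtained from linear varieties by ascending G-biliaisons if and only if
the characteristic is not $2$, or $p<q$, or $t$ is odd, or $t=p$.}
\smallskip

The case $p=q$ in characteristic different from $2$ is Gorla's theorem,
and the case $t=p$ is Hartshorne's. To our knowledge, for $1<t<p$ the
other cases are new, including the case $p<q$ in characteristic zero.
The convention on degrees is discussed in Remark~\ref{degrees}.

In the first section we define the schemes and prove the estimates on
codimension that we need. They come from adding new variables to the
entries of the matrix, and they replace the height estimate of
Theorem~1.22 in \cite{go07}. They show that the only possible obstruction
is the locus where the matrix becomes alternating.

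In Section~2 we construct the biliaisons. Each single step is the one used
in \cite{go07} and \cite{go10}, which in turn follows \cite{kl01} and
\cite{ha07}. See \cite{kr21} for the relation of such steps to geometric
vertex decomposition. What has to be proved here is that the schemes
involved have the correct codimension. Theorem~\ref{bil} also covers many
schemes with $t$ even in characteristic $2$, such as the smooth ones of
dimension at least $p-t$.

Section~3 contains the counterexamples. They admit no descending biliaison
on any arithmetically Cohen-Macaulay scheme, whether or not it is
determinantal or generically Gorenstein. As in \cite{go10}, ascending
means of positive height. Theorem~\ref{isolated} shows that the statement
remains false in characteristic $2$ if height zero is allowed as well. We
do not determine the exact range of this weaker statement.

\section{Partially symmetric determinantal schemes}

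Let $K$ be an algebraically closed field of any characteristic, let
$R=K[x_0,\ldots,x_n]$, and let $\Af=\Af^{n+1}$ be the affine cone over
$\PP^n$. We write $I_X$ for the saturated ideal of $X\subseteq\PP^n$.
If $M$ is a matrix over $R$, then $I_t(M)$ is the ideal of its
$t\times t$ minors, and $M(x)$ is its value at $x\in\Af$. The empty set
has infinite codimension.

A square matrix $A$ is {\em alternating} if $w^TAw=0$ for all $w$. In
characteristic $2$, a symmetric matrix is alternating exactly when its
diagonal is zero. In any other characteristic it is alternating only if it
is zero. An alternating matrix over $K$ has even rank.

\begin{defn}
Let $1\leq p\leq q$. A $p\times q$ matrix $M=(F_{ij})$ over $R$ is
{\em partially symmetric} if $F_{ij}=F_{ji}$ for $i,j\leq p$. It is
{\em positive} if there are rational numbers $a_1,\ldots,a_q$ such that,
for all $i\leq p$ and $j\leq q$, the sum $a_i+a_j$ is a positive integer
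and $F_{ij}$ is a form of degree $a_i+a_j$, possibly zero.
\end{defn}

Notice that $a_1,\ldots,a_p$ are positive and that their differences are
integers. Permuting the rows and the first $p$ columns in the same way, we
always assume that $a_p\leq a_i$ for $i\leq p$. For $1\leq t\leq p$ we set
$$\kappa=p-t+1,\qquad c=\binom{\kappa+1}{2}+\kappa(q-p).$$
These numbers do not change if $p,q,t$ all decrease by one.

\begin{defn}
A nonempty scheme $X\subset\PP^n$ is {\em partially symmetric
determinantal of type $(p,q,t)$} if it has codimension $c$ and
$I_X=I_t(M)$ for a positive partially symmetric $p\times q$ matrix $M$.
If $p=q$, we call $X$ {\em symmetric determinantal}.
\end{defn}

\begin{rmk}\label{degrees}
Positivity is not part of the definition in \cite{go07}. However, the
heights of the biliaisons constructed there are degrees of diagonal
entries, so positivity is what makes them ascending. It holds for any
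symmetric matrix of nonconstant forms with homogeneous $2\times2$ minors:
take $a_i=\frac12\deg F_{ii}$. We do not treat matrices with positions of
degree $\leq0$. Some restriction of this kind is needed for the parity of
$t$ to be meaningful, since $I_t(M)=I_{t+1}(M\oplus(1))$.
\end{rmk}

Let $J_t(M)$ be the ideal generated by the $t\times t$ minors of $M$ that
avoid the last row, together with those that avoid the last column. The
next result is due to Kutz \cite{ku74} for $I_t$, and to Conca
\cite{co94} for $J_t$. Both statements are special cases of
Propositions~1.7 and~1.8 in \cite{go10}.

\begin{thm}[Kutz, Conca]\label{generic}
Let $T$ be a partially symmetric $p\times q$ matrix of indeterminates.
Then $I_t(T)$ and $J_t(T)$ are prime Cohen-Macaulay ideals of $K[T]$, of
heights $c$ and $c-1$ respectively.
\end{thm}

\begin{rmk}\label{perfect}
If the extension of a perfect ideal of grade $g$ to a Noetherian algebra
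is proper and has grade at least $g$, then it is perfect of grade $g$
(Theorem~3.5 of \cite{bv88}). Hence, for $M$ positive and partially
symmetric, $I_t(M)$ is Cohen-Macaulay of height $c$ as soon as
$\hgt I_t(M)\geq c$. The same holds for $J_t(M)$ and $c-1$. If $c\leq n$,
these ideals are then saturated.
\end{rmk}

The congruence in the next lemma is Lemma~2.6 of \cite{go07} when $p=q$.

\begin{lemma}\label{corner}
Let $M$ be a partially symmetric $p\times q$ matrix, let $2\leq t\leq p$,
and let $J=J_t(M)$. Delete the last row and column of $M$ to obtain $N$.
For a minor $\delta$ of $N$ of size $t-1$, let $\delta^+$ be the minor of
$M$ obtained by adjoining the last row and column.
\begin{enumerate}
\item We have $J\subseteq I_{t-1}(N)$, the minors $\delta^+$ generate
$I_t(M)/J$, and $\delta^+\epsilon\equiv\epsilon^+\delta$ modulo $J$ for
any two such minors $\delta,\epsilon$ of $N$.
\item Let $x\in V(J)\setminus V(I_{t-1}(N))$. Then $M(x)$ acquires rank
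$t-1$ after a suitable change of its entry in position $(p,q)$. Moreover,
$J$ is generated by $c-1$ elements locally at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the statements are preserved by specialization, so we may take $M=T$.
The inclusion in (1) follows by Laplace expansion, and the statement on
generators holds by the definition of $J$.

At a point of $\Omega=V(J)\setminus V(I_{t-1}(N))$ the matrix $N$ has rank
$t-1$, and adjoining the last row alone or the last column alone does not
increase the rank. So at this point
$$T=\begin{bmatrix}N&Nw\\ v^TN& v^TNw+s\end{bmatrix}$$
for some vectors $v,w$ and some $s\in K$. Subtracting $s$ from the corner
gives a matrix of rank $t-1$. It follows that $\delta^+=s\delta$ for all
$\delta$. Thus $\delta^+\epsilon-\epsilon^+\delta$ vanishes on $\Omega$.
It also vanishes on $V(I_{t-1}(N))$, so it belongs to the prime ideal $J$.

The function $s=\delta^+/\delta$ is regular on $\Omega$. Therefore
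$\Omega$ is the product of $\Af^1$ and an open subset of the variety of
partially symmetric matrices of rank exactly $t-1$. That variety is
smooth: taking left kernels exhibits it as an open subset of a vector
bundle over the Grassmannian of $\kappa$-dimensional subspaces of $K^p$.
So $\Omega$ is smooth, and the prime ideal $J$ is generated by $c-1$
elements at each of its points.
\end{proof}

In the rest of this section, $M$ defines a partially symmetric
determinantal scheme of type $(p,q,t)$. All our estimates come from the
following observation.

\begin{lemma}\label{deform}
Let $u=(u_1,\ldots,u_k)$ be new variables of positive rational degrees.
Let $\widetilde M$ be a matrix over $R[u]$ that specializes to $M$ at
$u=0$, and whose entry in position $(i,j)$ is homogeneous of degree
$a_i+a_j$. Then, for $s\geq1$, the locus
$$\Sigma=\{(x,u)\in\Af\times\Af^k \mid \rk\widetilde M(x,u)<s\}$$
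has codimension at least $\hgt I_s(M)$. In particular, let $Z\subseteq\Af$
be constructible, and assume that the fiber of $\Sigma$ over each point of
$Z$ has codimension at most $e$ in $\Af^k$. Then
$$\codim Z\geq\hgt I_s(M)-e.$$
\end{lemma}

\begin{proof}
The ring $R[u]/I_s(\widetilde M)$ is positively graded, and its quotient
by $u_1,\ldots,u_k$ is $R/I_s(M)$. Hence
$\dim\Sigma\leq\dim R/I_s(M)+k$. The second statement follows from
$\dim\Sigma\geq\dim Z+k-e$.
\end{proof}

The next proposition plays the role of Theorem~1.22 in \cite{go07}.
For related bounds, see \cite{br81} for arbitrary matrices and
\cite{gr05} for symmetric maps of complex vector bundles.

\begin{prop}\label{strata}
Let $p=q=m$. The locus where $M(x)$ is not alternating and has rank $t$
has codimension at least $c-\kappa$. The locus where $M(x)$ is not
alternating and has rank $t+1$ has codimension at least $c-2\kappa+1$.
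\end{prop}

\begin{proof}
Let $j\in\{1,2\}$ and $\rho=t-1+j$. We apply Lemma~\ref{deform} with $s=t$
to
$$\widetilde M=M-\sum_{i=1}^j u^{(i)}(u^{(i)})^T,$$
where each $u^{(i)}$ is a column of new variables of degrees
$a_1,\ldots,a_m$.

Suppose that $A=M(x)$ has rank $\rho$ and is not alternating. The form
induced on $K^m/\ker A$ has an orthonormal basis (see \cite{al38} for
characteristic $2$). So the orthonormal $j$-tuples $(w_1,\ldots,w_j)$ in
$K^m/\ker A$ form a nonempty set, defined by $\binom{j+1}{2}$ equations.
For $u^{(i)}=Aw_i$, the matrix $\widetilde M(x,u)$ kills $\ker A$ and all
the $w_i$, so its rank is at most $t-1$. Hence the fiber of $\Sigma$ over
$x$ has codimension at most $j(m-\rho)+\binom{j+1}{2}$. This number is
$\kappa$ for $j=1$, and $2\kappa-1$ for $j=2$.
\end{proof}

The points where $M$ is alternating are controlled by the following
condition.

\begin{defn}\label{star}
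Let $p=q$. We say that $(M,t)$ {\em satisfies} $(*)$ if the locus where
$M(x)$ is alternating of rank $t$ has codimension at least $c-\kappa+1$.
\end{defn}

If $\chr K\neq2$ or $t$ is odd, then this locus is empty and $(*)$ holds.

Finally, we need a statement of Bertini type. Let $\Xi$ be the affine
space of columns $\xi=(\xi_1,\ldots,\xi_{p-1},1)^T$, where $\xi_i\in R$ is
a form of degree $a_i-a_p\geq0$.

\begin{lemma}\label{bertini}
Let $\Gamma\subseteq\Af\times\PP^{p-1}$ be constructible of codimension at
least $e$, where $e\leq n+1$. For general $\xi\in\Xi$, the set
$\{x\in\Af\mid (x,[\xi(x)])\in\Gamma\}$ has codimension at least $e$.
\end{lemma}

\begin{proof}
We may disregard the origin. The map $(x,\xi)\mapsto(x,[\xi(x)])$ sends
$(\Af\setminus\{0\})\times\Xi$ onto an open subset of
$\Af\times\PP^{p-1}$, and its fibers are affine spaces of constant
dimension. So the preimage of $\Gamma$ has codimension at least $e$, and
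the same holds for its general fiber over $\Xi$.
\end{proof}

\section{Biliaison of partially symmetric determinantal schemes}

We use the algebraic form of Hartshorne's definition of biliaison, as in
Definition~2.2 of \cite{go10}.

\begin{defn}
Let $X,X'\subset\PP^n$ be nonempty schemes of pure codimension $c$,
without embedded components. We say that $X$ is obtained from $X'$ by an
{\em elementary biliaison of height $h$} if there is an arithmetically
Cohen-Macaulay scheme $Y$ of codimension $c-1$, containing $X$ and $X'$,
such that
$$I_X/I_Y\cong(I_{X'}/I_Y)(-h)$$
as graded modules. It is a {\em G-biliaison} if $Y$ is generically
Gorenstein. It is {\em ascending} if $h>0$.
\end{defn}

Given $\xi\in\Xi$, subtract $\xi_i$ times row $p$ from row $i$ of $M$, for
all $i<p$. Then do the same with the columns. The resulting matrix $M_\xi$
is positive and partially symmetric, and $I_t(M_\xi)=I_t(M)$. Let $N_\xi$
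be obtained from $M_\xi$ by deleting the last row and column. It is again
positive and partially symmetric.

\begin{prop}\label{step}
Let $M$ define a partially symmetric determinantal scheme of type
$(p,q,t)$, with $t\geq2$. If $p=q$, assume that $(M,t)$ satisfies $(*)$.
For general $\xi\in\Xi$ the following hold.
\begin{enumerate}
\item $I_{t-1}(N_\xi)$ defines a partially symmetric determinantal scheme
$X'$ of type $(p-1,q-1,t-1)$.
\item $J_t(M_\xi)$ defines an arithmetically Cohen-Macaulay scheme $Y$ of
codimension $c-1$, which is generically a complete intersection.
\item If $p=q$, then $(N_\xi,t-1)$ satisfies $(*)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Remark~\ref{perfect}, it suffices to show that the locus where
$\rk N_\xi(x)\leq t-2$ has codimension at least $c$.

Assume first that $p<q$, and write $M=[M_0\,|\,v]$, where $v$ is the last
column. The row operations that define $M_\xi$ turn $\xi$ into the last
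coordinate vector, and the column operations only involve $M_0$. Hence
$$\rk N_\xi(x)=\rk\,[M_0(x)\,|\,\xi(x)]-1.$$
Apply Lemma~\ref{deform} to $[M_0\,|\,v+u]$, and take $v+u$ as new
coordinates. We find that $\{(x,u)\mid\rk\,[M_0(x)\,|\,u]<t\}$ has
codimension at least $c$. This set is stable under scaling $u$, so it
defines a subset of $\Af\times\PP^{p-1}$ of codimension at least $c$. Now
Lemma~\ref{bertini} applies.

Assume next that $p=q=m$. Then $N_\xi(x)$ is the matrix of the restriction
of the bilinear form $M(x)$ to the hyperplane $\xi(x)^\perp$, where
$\eta^\perp=\{w\in K^m\mid\eta^Tw=0\}$. By Lemma~\ref{bertini}, it
suffices to show that
$$\Gamma=\{(x,[\eta])\mid \rk M(x)|_{\eta^\perp}\leq t-2\}$$
has codimension at least $c$. This is clear for the part of $\Gamma$ over
$V(I_t(M))$.

Let $(x,[\eta])\in\Gamma$, and suppose that $A=M(x)$ has rank at least
$t$. The radical of $A|_{\eta^\perp}$ is $\eta^\perp\cap A^{-1}(K\eta)$,
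and it has dimension at least $m-t+1$. This forces $\rk A=t$ and
$\eta=Aw$, with $w^TAw=0$. If $A$ is alternating, these conditions on
$[\eta]$ have codimension $m-t=\kappa-1$, and by $(*)$ the point $x$ lies
in a set of codimension at least $c-\kappa+1$. If $A$ is not alternating,
they have codimension at least $\kappa$, and by Proposition~\ref{strata}
the point $x$ lies in a set of codimension at least $c-\kappa$. In both
cases the total is at least $c$.

(2) Let $J=J_t(M_\xi)$. Add a new variable to the entry of $M_\xi$ in
position $(p,q)$. By Lemma~\ref{corner}(2) and Lemma~\ref{deform}, the set
$V(J)\setminus V(I_{t-1}(N_\xi))$ has codimension at least $c-1$. Together
with (1), this gives $\hgt J\geq c-1$. So $J$ is Cohen-Macaulay of height
$c-1$. No component of $Y$ lies in $X'$, hence $Y$ is generically a
complete intersection by Lemma~\ref{corner}(2).

(3) We may assume that $\chr K=2$. Let $Z$ be the locus where $N_\xi(x)$
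is alternating of rank $t-1$. Write $Z=Z_1\cup Z_2$, where $M(x)$ is
alternating on $Z_1$ and not alternating on $Z_2$.

To bound $Z_1$, write
$$M_\xi=\begin{bmatrix}N_\xi&y\\ y^T&F\end{bmatrix},\qquad
\widetilde M=\begin{bmatrix}N_\xi&y+u\\ (y+u)^T&F\end{bmatrix}.$$
Let $x\in Z_1$. If $y(x)+u=N_\xi(x)w$ for some $w$, then
$\widetilde M(x,u)$ has rank $t-1$, because $F(x)=0=w^TN_\xi(x)w$. This
condition on $u$ has codimension $m-t=\kappa-1$. By Lemma~\ref{deform},
$\codim Z_1\geq c-\kappa+1$.

To bound $Z_2$, let $\Gamma'$ be the set of pairs $(x,[\eta])$ such that
$M(x)$ is not alternating, while its restriction to $\eta^\perp$ is
alternating of rank $t-1$. For such a pair $\rk M(x)\leq t+1$. So by
Proposition~\ref{strata}, the image of $\Gamma'$ in $\Af$ has codimension
at least $c-2\kappa+1$. In characteristic $2$ the function $w^TM(x)w$ is
the square of a linear form in $w$, so $[\eta]$ is determined by $x$.
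Therefore
$$\codim\Gamma'\geq c-2\kappa+1+(m-1)=c-\kappa+t-1\geq c-\kappa+1.$$
By Lemma~\ref{bertini}, $\codim Z_2\geq c-\kappa+1$.
\end{proof}

\begin{thm}\label{bil}
Let $X$ be a partially symmetric determinantal scheme of type $(p,q,t)$,
with matrix $M$. Assume that $p<q$, or that $p=q$ and $(M,t)$ satisfies
$(*)$. Then $X$ is obtained from a complete intersection by $t-1$
ascending elementary G-biliaisons, and from a linear variety by finitely
many.
\end{thm}

\begin{proof}
We argue by induction on $t$. If $t=1$, then $I_X$ has $c$ generators, so
$X$ is a complete intersection. Let $t\geq2$, and take $X'$ and $Y$ as in
Proposition~\ref{step}. Let $S=R/I_Y$, and let $\delta_1,\ldots,\delta_r$
be the minors of $N_\xi$ of size $t-1$. By Lemma~\ref{corner}, in $S$ we
have
$$I_XS=(\delta_1^+,\ldots,\delta_r^+),\qquad
I_{X'}S=(\delta_1,\ldots,\delta_r),\qquad
\delta_i^+\delta_j=\delta_j^+\delta_i.$$
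Both ideals have height one in the Cohen-Macaulay ring $S$, so both have
zero annihilator. For $b_1,\ldots,b_r\in S$ and any $j$ we have
$(\sum b_i\delta_i^+)\delta_j=(\sum b_i\delta_i)\delta_j^+$. Hence
$\sum b_i\delta_i^+=0$ if and only if $\sum b_i\delta_i=0$. So
$\delta_i^+\mapsto\delta_i$ defines an isomorphism
$$I_X/I_Y\cong(I_{X'}/I_Y)(-a_p-a_q).$$
Since $a_p+a_q>0$, this is an ascending elementary G-biliaison from $X'$
to $X$. By Proposition~\ref{step}, the induction hypothesis applies
to $X'$.

It remains to consider a complete intersection $V(f_1,\ldots,f_c)$. If
$\deg f_c>1$, let $\ell$ be a general linear form. Then
$V(f_1,\ldots,f_c)$ is obtained from $V(f_1,\ldots,f_{c-1},\ell)$ by a
G-biliaison of height $\deg f_c-1$ on $V(f_1,\ldots,f_{c-1})$. Repeating
this for each nonlinear equation, we reach a linear variety.
\end{proof}

An elementary G-biliaison is a composition of two G-links, by Theorem~3.5
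of \cite{ha07}. So the schemes of Theorem~\ref{bil} are glicci. This
includes the almost-symmetric case $q=p+1$, in any characteristic. The
theorem also applies to symmetric determinantal schemes whose locus of
lower rank is small.

\begin{cor}
Let $X$ be symmetric determinantal of type $(m,m,t)$, $t\geq2$, with
matrix $M$. Assume that $\hgt I_{t-1}(M)\geq c+\kappa$. This holds, for
instance, if $X$ is smooth of dimension at least $m-t$. Then, in any
characteristic, $X$ is obtained from a linear variety by ascending
elementary G-biliaisons.
\end{cor}

\begin{proof}
We only need to check $(*)$ in characteristic $2$. Let
$\widetilde M=M+uv^T+vu^T$, where $u$ and $v$ are columns of new variables
of degrees $a_1,\ldots,a_m$. Suppose that $A=M(x)$ is alternating of rank
$t$. If $u=Aw$, $v=Aw'$, and $w^TAw'=1$, then $\widetilde M$ kills
$\ker A$, $w$, and $w'$, so it has rank at most $t-2$. These pairs $(u,v)$
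form a set of codimension $2(m-t)+1=2\kappa-1$. So $(*)$ follows from
Lemma~\ref{deform} with $s=t-1$.

At a point where $\rk M(x)\leq t-2$, all the $t\times t$ minors vanish to
order at least two. Hence, if $X$ is smooth, then
$\hgt I_{t-1}(M)=n+1=c+\dim X+1$.
\end{proof}

\section{Symmetric determinantal schemes in characteristic $2$}

We now show that there is a counterexample for every even $t$ and every
$m>t$. Unless otherwise stated, $\chr K=2$ in this section.

We use the following notation. Suppose that $X$ is obtained from $X'$ by
an elementary biliaison of height $h$ on $Y$. Set $I=I_X$, $J=I_Y$, and
$S=R/J$. The ideals $IS$ and $I_{X'}S$ contain nonzerodivisors. So the
isomorphism $IS\to I_{X'}S$ is multiplication by a unit $\varphi$ of the
total ring of fractions of $S$, homogeneous of degree $-h$. We denote by
$$\bphi\colon I\longrightarrow IS\xrightarrow{\ \varphi\ }S
\longrightarrow R/I$$
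the composite map. It is $R$-linear of degree $-h$, and it vanishes on $J$
and on $I^2$.

We begin with minors of size two.

\begin{prop}\label{two}
Let $m\geq3$. Let $A=(x_{ij})$ be an alternating $(m-1)\times(m-1)$ matrix
of indeterminates, let $\mathbf y=(y_1,\ldots,y_{m-1})^T$, and let
$$M=\begin{bmatrix}A&\mathbf y\\ \mathbf y^T&g\end{bmatrix},
\qquad R=K[x_{ij},y_i,g].$$
Then $I_2(M)$ defines a zero-dimensional symmetric determinantal scheme
$X$ of type $(m,m,2)$. It is not obtained from any scheme by an ascending
elementary biliaison.
\end{prop}

\begin{proof}
For $i\neq j$, the ideal $I=I_2(M)$ contains
$$x_{ij}^2,\qquad y_i^2,\qquad x_{ij}y_i,\qquad Q_{ij}=y_iy_j+gx_{ij}.$$
Its zero locus is the point $o$ at which all variables but $g$ vanish. So
$\hgt I=\binom m2=c$, and $X$ is symmetric determinantal by
Remark~\ref{perfect}. Setting $g=1$, we find that the coordinate ring of
$X$ is
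$$\Lambda=K[y_1,\ldots,y_{m-1}]/(y_1^2,\ldots,y_{m-1}^2),$$
where $x_{ij}$ maps to $y_iy_j$. Write $\overline f$ for the image in
$\Lambda$ of a form $f$. Then $\overline f=0$ if and only if $f\in I$.
Notice that $\Lambda$ is an exterior algebra, and that the square of any
of its elements lies in $K$.

Suppose that there is a biliaison of height $h>0$ as above. The nonzero
proper ideal $I_{X'}S$ is generated in degree $2-h$, so $h=1$. Since $J$
contains no linear forms, $\varphi Q$ is a well defined linear form for
each quadric $Q\in I$. The ring $S$ is Cohen-Macaulay of dimension two, so
$J+(\ell)$ is saturated for any linear nonzerodivisor $\ell$ of $S$. Hence:
\begin{itemize}
\item[$(\dagger)$] the only linear forms that vanish on the scheme
$Y\cap V(\ell)$ are the multiples of $\ell$.
\end{itemize}

Let $V$ be the span of the $y_i$, and $W$ the span of the $x_{ij}$. For
$y\in V$, put $L(y)=\varphi y^2$ and $\lambda(y)=\overline{L(y)}$. The map
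$L$ is additive, and $L(\alpha y)=\alpha^2L(y)$ for $\alpha\in K$. Consider
the identity
$$g^2x_{ij}^2=Q_{ij}^2+y_i^2y_j^2.$$
Its right side lies in $I^2$, so $g^2\bphi(x_{ij}^2)=0$. Thus the linear
form $\varphi x_{ij}^2$ lies in $I$, and so it is zero. It follows that
every element of $W$ has square zero in $S$. Multiplying the identity by
$\varphi^2$ now gives $L(y_i)L(y_j)=(\varphi Q_{ij})^2$ in $S$. Since
squares in $\Lambda$ are constants,
\begin{equation}\label{const}
\lambda(y)\lambda(y')\in K\qquad\text{for all } y,y'\in V.
\end{equation}
Every minimal prime of $J$ contains $W$, and none contains $V+W$. So a
general $y\in V$ is a nonzerodivisor of $S$.

{\em Case 1: some $\lambda(y)$ is a unit.} The elements $y'\in V$ for
which $\lambda(y')$ is not a unit form a hyperplane $V'$. Choose a
nonzerodivisor $y\in V\setminus V'$. For $y'\in V'$, (\ref{const}) gives
$\lambda(y')=0$. So $L(y')=0$, and $y'^2=0$ in $S$. Hence $Y\cap V(y)$ is
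supported at $o$. For any quadric $Q\in I$ we have $L(y)Q=y^2(\varphi Q)$
in $S$, and $L(y)$ does not vanish at $o$. Therefore
$$Y\cap V(y)=X\cap V(y)=\operatorname{Spec}\Lambda/(\overline y).$$
Since $m\geq3$, there is a nonzero $y'\in V'$. Then
$\overline{yy'}=\overline x$ for a nonzero $x\in W$. This contradicts
$(\dagger)$.

{\em Case 2: no $\lambda(y)$ is a unit.} Then $L(V)\subseteq V+W$, and all
the products in (\ref{const}) are zero. Choose a nonzerodivisor $y\in V$,
and let $y'$ be the component of $L(y)$ in $V$. Since $L(y)$ is a
nonzerodivisor and $W$ is nilpotent in $S$, both $y'$ and $\ell=L(y')$ are
nonzerodivisors. The terms of lowest degree in
$\lambda(y)\lambda(y')=0$ show that $\ell\in\alpha y'+W$ for some
$\alpha\in K$, and $\alpha\neq0$ because $\ell$ is not nilpotent. In $S$
we get $\varphi\ell^2=\alpha^2\varphi y'^2=\alpha^2\ell$, that is,
$\varphi\ell=\alpha^2$.

So $\alpha^2Q=\ell\cdot\varphi Q$ in $S$, for each quadric $Q\in I$. This
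shows that $Y\cap V(\ell)=\operatorname{Spec}\Lambda/(\overline\ell)$, and
that $\overline{\varphi Q}$ annihilates $\overline\ell$. Now
$\overline\ell$ belongs to a minimal system of generators of the maximal
ideal of $\Lambda$. All these generators have square zero, so an
automorphism of $\Lambda$ takes $y_1$ to $\overline\ell$. Hence the
annihilator of $\overline\ell$ is $(\overline\ell)$. By $(\dagger)$,
$\varphi Q\in K\ell$, and so $\varphi^2Q\in K$.

Multiplication by $\varphi^2$ therefore induces an $R$-linear map
$\theta\colon I\to R/I$ of degree $-2$, with
$\theta(y'^2)=\alpha^2\neq0$. On the other hand, for $j\neq i$ the relation
$$y_j\cdot y_i^2=y_i\cdot Q_{ij}+g\cdot x_{ij}y_i$$
gives $\theta(y_i^2)\,y_j\in Ky_i+Kg$. So $\theta(y_i^2)=0$ for all $i$,
and then $\theta(y'^2)=0$. This is a contradiction.
\end{proof}

Now let $t\geq4$ be even, and let $m>t$. Let $M=(x_{ij})$ be an
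alternating $m\times m$ matrix of indeterminates, and $R=K[x_{ij}]$. In
characteristic $2$ this matrix is symmetric. The Pfaffians of its
principal $t\times t$ submatrices generate a prime ideal $\pp$ of height
$\binom{m-t+2}{2}=c$, and $R/\pp$ is a Cohen-Macaulay factorial domain
(see \cite{av79} and \cite{kl80}). Since alternating matrices have even
rank, $\pp$ is the radical of $I=I_t(M)$. By Remark~\ref{perfect}, $I$ is
Cohen-Macaulay, hence $\pp$-primary. It defines a symmetric determinantal
scheme of type $(m,m,t)$, which we denote by $X_{m,t}$.

Let $\ff$ be the ideal generated by the squares of the elements of $\pp$.
It is generated by the squares of the Pfaffians, which are the principal
$t\times t$ minors of $M$. In particular $\ff\subseteq I$.

\begin{lemma}\label{weights}
Every homogeneous $R$-linear map $I\to R/I$ of degree $d<\frac t2-2$
vanishes on $\ff$.
\end{lemma}

\begin{proof}
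Let $GL_m(K)$ act on $R$ through $x_{ij}=e_i\wedge e_j$. It preserves $I$
and $\ff$, and $x_{ij}$ has weight $\varepsilon_i+\varepsilon_j$ for the
diagonal torus. Let $U$ be the group of transformations
$e_j\mapsto e_j+\sum_{i<j}u_{ij}e_i$. The restrictions to $\ff$ of the
maps $I\to R/I$ of degree $d$ form a finite dimensional rational
representation. Suppose that it is not zero. Then it contains a highest
weight vector: a nonzero $U$-equivariant map $f\colon\ff\to R/I$ of weight
$\lambda$, with $\lambda_1\geq\cdots\geq\lambda_m$. The action of the
scalars shows that $\sum\lambda_i=2d$. We will prove that
$\sum\lambda_i\geq t-4$.

Let $r=t-2$, so that $m\geq r+3$. Write
$$M=\begin{bmatrix}M_0&B\\ B^T&M_1\end{bmatrix},\qquad
Z=M_1+B^TM_0^{-1}B=(z_{ij})_{r<i,j\leq m},$$
where $M_0$ has size $r\times r$. The Pfaffian $\pi$ of $M_0$ is
$U$-invariant. It is not in $\pp$, so it is a nonzerodivisor modulo $I$.
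The matrix $Z$ is alternating, and $z_{ij}$ has weight
$\varepsilon_i+\varepsilon_j$. With $C=K[M_0]_\pi$, we have
$$R_\pi=C[B,Z],\qquad I_\pi=I_2(Z),\qquad \pp_\pi=(z_{ij}),\qquad
\ff_\pi=(z_{ij}^2).$$
Thus $(R/I)_\pi=C[B]\otimes_K\Lambda'$, where $\Lambda'=K[Z]/I_2(Z)$. All
products $z_{ij}z_{il}$ lie in $I_2(Z)$. So $\Lambda'$ is spanned by the
monomials in which no index is repeated.

The group $U$ contains the substitutions $B\mapsto B+M_0H$, where $H$ is
any matrix over $K$. They fix $M_0$ and $Z$, and their invariants in
$(R/I)_\pi$ are $C\otimes\Lambda'$. Hence
$f(z_{ij}^2)\in C\otimes\Lambda'$. At least one of these elements is not
zero. For such an element, the last $m-r$ coordinates of its weight
$\lambda+2\varepsilon_i+2\varepsilon_j$ lie in $\{0,1\}$. So
$\lambda_i,\lambda_j<0$, and $\lambda_l\in\{0,1\}$ for every other $l>r$.
Since $\lambda$ is nonincreasing, $\{i,j\}=\{m-1,m\}$. Setting
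$z=z_{m-1,m}$ and $z'=z_{m-2,m}$, we conclude that
$$f(z^2)\neq0,\qquad f(z'^2)=0.$$

Let $\psi\colon I\to R/I$ extend $f$. Then $z'f(z^2)=z\psi(zz')$.
Comparing the terms of degree one in $Z$, we see that $f(z^2)\notin C$. So
the last $m-r$ coordinates of its weight have sum at least $2$. This means
that
$$\lambda_{r+1}+\cdots+\lambda_m\geq-2.$$

Suppose that $\lambda_{r+1}=0$. Then $\lambda_l=0$ for $r<l<m-1$, so
$f(z^2)=\gamma z$ with $0\neq\gamma\in C$. The element
$e_{m-1}\mapsto e_{m-1}+e_{m-2}$ of $U$ fixes $C$ and takes $z$ to $z+z'$.
Therefore $\gamma(z+z')=f(z^2+z'^2)=\gamma z$, which is impossible. Hence
$\lambda_{r+1}=1$. Then $\lambda_1,\ldots,\lambda_r\geq1$, and
$2d\geq r-2=t-4$.
\end{proof}

\begin{prop}\label{even}
Let $t\geq4$ be even and $m>t$. Then $X_{m,t}$ is not obtained from any
scheme by an ascending elementary biliaison.
\end{prop}

\begin{proof}
Suppose that there is a biliaison of height $h>0$. By Lemma~\ref{weights},
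$\varphi\ff\subseteq IS$. But $\varphi\ff$ is generated in degree $t-h$,
and $IS$ is zero in degrees less than $t$. So $\ff\subseteq J$. This is
impossible, since $\hgt\ff=c$ and $\hgt J=c-1$.
\end{proof}

We can now prove the result announced in the introduction.

\begin{thm}\label{main}
Let $K$ be an algebraically closed field of any characteristic, and let
$1\leq t\leq p\leq q$. The following are equivalent:
\begin{enumerate}
\item Every partially symmetric determinantal scheme of type $(p,q,t)$
over $K$ is obtained from a linear variety by a finite sequence of
ascending elementary G-biliaisons.
\item $\chr K\neq2$, or $p<q$, or $t$ is odd, or $t=p$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). If $t=p=q$, the schemes are hypersurfaces, so they are also of
type $(1,1,1)$. In the remaining cases either $p<q$ or $(*)$ holds
automatically. So (1) follows from Theorem~\ref{bil}.

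If (2) fails, then $\chr K=2$, $p=q>t$, and $t$ is even.
Proposition~\ref{two} for $t=2$ and Proposition~\ref{even} for $t\geq4$
give a scheme of type $(p,p,t)$ that is not obtained from any scheme by an
ascending elementary biliaison. Its ideal contains no linear form, so it
is not itself a linear variety. Hence (1) fails.
\end{proof}

One may ask whether Gorla's theorem can be recovered in characteristic $2$
by also allowing biliaisons of height zero. The answer is negative.

\begin{thm}\label{isolated}
Let $m\geq7$ be odd, and let $X=X_{m,m-1}$, which has codimension three.
If $X$ is obtained from $X'$ by an elementary biliaison of height
$h\geq0$, then $h=0$ and $X'=X$. In particular, no sequence of elementary
biliaisons of nonnegative heights leads from a complete intersection
to $X$.
\end{thm}

\begin{proof}
Here $t=m-1\geq6$ and $\pp=(P_1,\ldots,P_m)$, where $P_i$ is the Pfaffian
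that omits row and column $i$. We have $\sum_jx_{ij}P_j=0$, and the
adjugate of $M$ is $(P_iP_j)$. So $I=\pp^2$, which is not a complete
intersection. By Proposition~\ref{even}, $h=0$. If $\bphi=0$, then
$I_{X'}\subseteq I$, and equality holds because the Hilbert functions
agree. We assume that $\bphi\neq0$ and derive a contradiction.

{\em Step 1: the image of $\bphi$ has rank one.} Let $D=R/\pp$ and
$E=\pp/\pp^2$. Since $R/\pp$ and $R/\pp^2$ are Cohen-Macaulay, $E$ is a
maximal Cohen-Macaulay $D$-module. So it is reflexive of rank three. For
$u,v,v'\in\pp$ we have $v'\bphi(uv)=u\bphi(vv')$. If $\bphi(uv)$ were not
in $E$, then $u$ would generate $E_\pp$. So $\bphi(I)\subseteq E$, and
$\bphi(\pp^3)=0$. Therefore
$$u*v=\bphi(uv)$$
defines a nonzero commutative $D$-bilinear product on $E$. By
Lemma~\ref{weights}, $u*u=0$ for all $u$. If $F,G\in\pp$ represent
$\varphi vv'$ and $\varphi uv'$, then $uF-vG\in J$. Applying $\bphi$, we
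get $u*(v*v')=v*(u*v')$. In particular $u*(u*v)=v*(u*u)=0$.

Choose $u,v$ with $u*v\neq0$. Then $u,v,u*v$ are linearly independent over
$D$, as one sees by multiplying a linear relation by $u$ and by $v$. They
form a basis of $E_\pp$, so all products are proportional to $u*v$. The
elements of $E$ proportional to $u*v$ form a graded reflexive module of
rank one. It is free, since $D$ is factorial. Let the form
$w\in\pp\setminus\pp^2$ represent a generator. Then
\begin{equation}\label{factor}
\varphi P_iP_j=\omega_{ij}w+\theta_{ij}\quad\text{in } S,
\end{equation}
where $\omega=(\omega_{ij})$ is an alternating matrix of forms, and each
$\theta_{ij}$ is an element of $I$ of degree $t$. So $\theta_{ij}$ is a
quadratic form in $P_1,\ldots,P_m$ with coefficients in $K$. Fix $k,l$
with $\omega_{kl}\notin\pp$. Let $\tau$ be the transcendence degree over
$K$ of the subfield of the fraction field of $D$ generated by the ratios
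$\omega_{ij}/\omega_{kl}$.

{\em Step 2: $\tau\geq2(m-3)$.} The relations $\sum_jx_{ij}P_j=0$ give
$M\omega\equiv0$ modulo $\pp$, because $E$ is torsion free. At a general
point $x\in V(\pp)$ the kernel of $M(x)$ has dimension three. So the
nonzero alternating matrix $\omega(x)$ has rank two, and its column space
is a plane in $\ker M(x)$. These kernels form a dense subset of a
Grassmannian of dimension $3(m-3)$. Those that contain a given plane form
a family of dimension at most $m-3$. Hence the planes vary in a family of
dimension at least $2(m-3)$. They are determined by the ratios
$\omega_{ij}(x)/\omega_{kl}(x)$, and the inequality follows.

{\em Step 3: $\tau\leq m$.} Since $\pp^2$ is primary, $w$ is not in
$\pp^2R_\pp$, and so it is not in $JR_\pp$. The ideal $J$ is unmixed of
height two. Therefore it has a minimal prime $\qq\subset\pp$ with
$w\notin JR_\qq$. Moreover $w\notin\qq^2R_\qq$, because $R_\pp/(w)$ is
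regular. There is a regular parameter $f$ of $R_\qq$ with
$w\notin JR_\qq+(f)$. Indeed, if $JR_\qq$ contains a regular parameter, we
take that one. Otherwise $JR_\qq\subseteq\qq^2R_\qq$, and we choose $f$
with $w\notin(f)+\qq^2R_\qq$. The ring $O=R_\qq/(f)$ is a discrete
valuation ring, in which $w$ has smaller value than every element of $J$.

Choose $a$ with $P_a\notin\qq$. By (\ref{factor}),
$\varphi P_a^2=\theta_{aa}$. Multiplying (\ref{factor}) by $P_a^2$, we
obtain
$$b_{ij}:=P_iP_j\theta_{aa}+P_a^2\theta_{ij}\equiv P_a^2\omega_{ij}w
\pmod J.$$
Both $P_a$ and $\omega_{kl}$ are units of $O$. So $b_{kl}\neq0$ in $O$,
and $b_{ij}/b_{kl}$ is an element of $O$ with the same residue as
$\omega_{ij}/\omega_{kl}$. The ratios $b_{ij}/b_{kl}$ lie in the subfield
of the fraction field of $O$ generated over $K$ by the images of
$P_1,\ldots,P_m$. Hence any $m+1$ of them satisfy a nontrivial polynomial
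relation over $K$. The corresponding ratios
$\omega_{ij}/\omega_{kl}\in R_\pp$ satisfy the same relation modulo $\qq$,
and therefore modulo $\pp$. So $\tau\leq m$.

Steps 2 and 3 give $m\leq6$, a contradiction.
\end{proof}

We close with the smallest counterexample, where the role of the
characteristic can be seen directly.

\begin{ex}
Let $K$ have any characteristic, and let $X\subset\PP^3$ be the scheme of
length four defined by the $2\times2$ minors of
$$M=\begin{bmatrix}0&x&y\\ x&0&z\\ y&z&w\end{bmatrix}.$$
For $\xi=(\alpha,\beta,1)^T$, the entries of $N_\xi$ are
$$\alpha^2w-2\alpha y,\qquad \beta^2w-2\beta z,\qquad
x-\alpha z-\beta y+\alpha\beta w.$$
If $\chr K\neq2$ and $\alpha\beta\neq0$, they define a point, from which
$X$ is obtained by a G-biliaison of height one. If $\chr K=2$, they are
linearly dependent for every $\xi$, and by Proposition~\ref{two} no other
ascending biliaison leads to $X$. Replacing $w$ by $0$ in $M$ gives the
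closing example of \cite{go07}, which is obtained from a point by an
ascending G-biliaison in every characteristic.
\end{ex}

\end{document}
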